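\documentclass{article}

\usepackage{theorem}
\usepackage{amsmath,amssymb,amsfonts}

\def\BBox{\rule{2mm}{3mm}}
\def\QED{\hfill$\BBox$}
\newenvironment{proof}
{\begin{rm}\par\smallskip\noindent{\bf Proof.}\quad}{\QED\end{rm}\par\medskip}

\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A Short Proof of the Representation Theorem\\ for Degree-$k$ Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Degree-$k$ oriented matroids, or $(k+2)$-signotopes, model the ways in which graphs of polynomials of degree at most $k$ split a planar point set.
Miyata (arXiv:1703.04963) proved that each of them is represented by points and $x$-monotone curves, one through every $k+1$ of the points, such that any two curves cross at most $k$ times.
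His proof simplifies an arbitrary drawing by removing lenses, and then analyzes a minimal counterexample.

In this paper, we give a short, self-contained proof in which the curves are polygonal paths defined by an explicit recursion.
For any starting heights, two paths cross at most $k+1$ times.
Running the recursion a second time makes all the numbers of crossings congruent to $k$ modulo $2$, and hence at most $k$.
\end{abstract}

\section{Introduction}
The order type of a planar point set records which points lie on each side of the line through any two of them.
Goodman and Pollack~\cite{GP84} showed that, once lines are replaced by pseudolines, the data arising in this way are exactly the acyclic oriented matroids of rank $3$.
One can ask for a similar description when lines are replaced by graphs of polynomials of degree at most $k$.
The resulting sign patterns were studied by Eli\'a\v{s} and Matou\v{s}ek~\cite{EM13} in their work on higher-order Erd\H{o}s--Szekeres theorems.

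Miyata~\cite{M17} found such a description.
He defined \emph{degree-$k$ oriented matroids} by a condition on subsets of size $k+3$, and proved that in the uniform case they are exactly the sign patterns of \emph{$k$-intersecting pseudoconfigurations of points} in general position.
The same condition defines the consistent sets of Ziegler~\cite{Z93} and the signotopes of Felsner and Weil~\cite{FW01}, so the theorem provides a planar picture of these objects in every rank.
The hard direction is the construction of the curves \cite[Theorem 4.8]{M17}.
Miyata starts with an arbitrary drawing, applies two kinds of lens elimination for as long as possible, and rules out a pair of curves with too many crossings by two extremal choices and a lengthy case analysis.

In this paper, we write the curves down directly and never redraw a lens. The proof has three parts.
First, if the points of a $(k+2)$-set lie alternately above and below a curve, with points on the curve counted either way, then this pattern determines the sign of the set (Lemma~\ref{lem:alt}).
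Second, we draw all the curves from left to right, letting two of them cross only when the next point forces it. Then $k+2$ crossings would give one set both signs, so there are at most $k+1$ (Lemma~\ref{lem:cross}).
Third, the order of the curves on the far right does not depend on their order on the far left. We can therefore choose the latter so that no pair crosses exactly $k+1$ times, for reasons of parity (Theorem~\ref{thm:main}).
This argument, which is Step 2 of Section~\ref{sec:rep}, uses no outside result.
For completeness, Step 1 gives a short proof of the converse.

\subsection*{Related work}
For $k=1$, a direct proof was given by Balko, Fulek and Kyn\v{c}l~\cite[Theorem 3.2]{BFK15}.
For general $k$ we know of no proof other than Miyata's, which is the one cited in~\cite{B19,BFS23}.

The principle that few alternations allow a drawing with few crossings appears in the work of Keszegh and P\'alv\"olgyi~\cite{KP14} on pseudohalfplanes, and in that of Ackerman, Keszegh and P\'alv\"olgyi~\cite[Lemmas 21 and 22]{AKP19} for any number of crossings.
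The latter proof also removes empty lenses, and it does not require the curves to pass through, and cross at, prescribed points.

We do not claim the content of Lemma~\ref{lem:alt} as new. It is a form of the orthogonality of circuits and cocircuits in the oriented matroids of~\cite{Z93}, and it is close to the separation property of tilings of cyclic zonotopes~\cite{DKK18,GaP17}. We derive it directly from the axiom.
Describing curves by their order along successive vertical lines is the standard idea behind allowable sequences and wiring diagrams~\cite{FW01,GP84}.
A parity argument over a full rotation of a signotope was used, for a different purpose, by Bergold, Felsner and Scheucher~\cite{BFS23}.

\subsection*{Notation}
We fix integers $k \geq 1$ and $n \geq k+2$. Below, $S \subset [n] := \{1,\dots,n\}$ and $j \in [n]$.
\begin{itemize}
\item An \emph{$r$-set} is an $r$-element subset of $[n]$. As an argument of a map on tuples, it stands for the list of its elements in increasing order.
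\item $S+j := S \cup \{j\}$ and $S-j := S \setminus \{j\}$.
\item $\pi_S(j) := (-1)^{|\{ s \in S \,\mid\, s > j\}|}$. Thus $\pi_S$ alternates along $S$ and ends with $+1$.
\end{itemize}

\section{Preliminaries}
We need very little about oriented matroids; the standard reference is~\cite{BLSWZ99}.
A map $\chi : [n]^r \to \{+1,-1,0\}$ is \emph{alternating} if exchanging two arguments reverses its sign, and \emph{uniform} if it is nonzero on all $r$-sets.
For an alternating map $\chi$ and an $(r-1)$-set $A$, put $X_A(j) := \chi(A,j)$. Then $X_A$ vanishes on $A$, and sorting the arguments gives
\begin{equation}
X_{J-j}(j) = \pi_J(j)\,\chi(J) \quad \text{for every $r$-set $J$ and every $j \in J$.}
\label{eq:sort}
\end{equation}

\begin{defn}(Uniform oriented matroids)\\
\label{def:om}
A uniform alternating map $\chi$ on $[n]^r$ is a \emph{chirotope} if, for every $(r-2)$-set $S$ and all distinct $a,b,c,d \notin S$, the three signs
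\[ \chi(S,a,b)\chi(S,c,d), \qquad -\chi(S,a,c)\chi(S,b,d), \qquad \chi(S,a,d)\chi(S,b,c) \]
are not all equal. In that case $([n],\{\chi,-\chi\})$ is a \emph{uniform oriented matroid} of rank $r$.
\end{defn}
For uniform alternating maps, this three-term condition is equivalent to the usual chirotope axioms \cite[Theorem 3.6.2]{BLSWZ99}. It will appear only in Step 1.

\section{Degree-$k$ oriented matroids}
In this section, we recall Miyata's axiom \cite[Definition 3.4]{M17} and the example behind it.

\begin{defn}(Degree-$k$ oriented matroids)\\
A uniform oriented matroid $([n],\{\chi,-\chi\})$ of rank $k+2$ is a \emph{degree-$k$ uniform oriented matroid} if $\chi$ is \emph{locally unimodal} in the following sense.
\begin{itemize}
\item[(U)] For every $(k+3)$-set $K$ and all $a<b<c$ in $K$, the triple
\[ \bigl(\chi(K-a),\ \chi(K-b),\ \chi(K-c)\bigr) \]
is neither $(+1,-1,+1)$ nor $(-1,+1,-1)$.
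\end{itemize}
\end{defn}
A uniform alternating map on $[n]^{k+2}$ that satisfies (U) is the same thing as a \emph{$(k+2)$-signotope}~\cite{FW01}, and we use this name for it.

For generic points $(x_j,y_j)$ with $x_1<\dots<x_n$, one obtains an example by letting $\chi(J)$ be the sign of the divided difference
\[ \sum_{j \in J} \frac{y_j-f(x_j)}{\prod_{i \in J-j}(x_j-x_i)}, \]
which has the same value for all polynomials $f$ of degree at most $k$ (see~\cite{EM13}).
The denominator indexed by $j$ has sign $\pi_J(j)$. So if the points of $J$ lie alternately above and below the graph of $f$, all terms have the same sign.
This observation is the model for Lemma~\ref{lem:alt}, although it is not used in the proof.

\section{The topological representation theorem}
\label{sec:rep}
We now turn to the geometric side. A \emph{curve} is the graph of a continuous function $\mathbb{R} \to \mathbb{R}$.
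Two curves \emph{cross} at an isolated common point if the difference of the two functions changes sign there.

\begin{defn}($k$-intersecting pseudoconfigurations of points~\cite{M17})\\
Let $P$ consist of points $p_j=(x_j,y_j)$ with $x_1<\dots<x_n$, and let $L$ be a set of curves.
The pair $PP=(P,L)$ is a \emph{$k$-intersecting pseudoconfiguration of points} if:
\begin{itemize}
\item[(PP1)] every curve of $L$ contains at least $k+1$ points of $P$;
\item[(PP2)] every $k+1$ points of $P$ lie on exactly one curve of $L$;
\item[(PP3)] two distinct curves of $L$ have at most $k$ common points, and cross at each of them.
\end{itemize}
It is \emph{in general position} if no curve of $L$ contains $k+2$ points of $P$.
\end{defn}

Let $PP$ be in general position. For a $(k+1)$-set $A$, let $f_A$ be the function whose graph is the curve through the points indexed by $A$, and put $Y_A(j) := \sign(y_j-f_A(x_j))$.
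We define $\chi_{PP}$ to be the alternating map with
\[ \chi_{PP}(A,j) = Y_A(j) \quad \text{for all $(k+1)$-sets $A$ and all $j \in [n]$,} \]
and we set ${\cal M}_{PP} := ([n],\{\chi_{PP},-\chi_{PP}\})$.
There is clearly at most one such map, and Step 1 shows that there is always one. The two steps below are independent of each other.

\subsection*{Step 1: Every pseudoconfiguration gives a degree-$k$ oriented matroid}
As in~\cite{M17}, the starting point is that two curves through $k$ common points meet nowhere else.

\begin{prop}
\label{prop:converse}
If $PP$ is a $k$-intersecting pseudoconfiguration of points in general position, then $\chi_{PP}$ exists and ${\cal M}_{PP}$ is a degree-$k$ uniform oriented matroid.
\end{prop}
\begin{proof}
Given a $k$-set $S$, put $t_a := f_{S+a}(x_n+1)$ for $a \notin S$.
For distinct $a,b \notin S$, the function $f_{S+b}-f_{S+a}$ changes sign at each $x_s$ with $s \in S$, and has no other zero.
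Evaluating it at $x_b$, we get
\begin{equation}
Y_{S+a}(b) = \pi_S(b)\sign(t_b-t_a) \neq 0.
\label{eq:pencil}
\end{equation}
If $a<b$ and $J=S+a+b$, then $\pi_J(b)=\pi_S(b)$ and $\pi_J(a)=-\pi_S(a)$, so that
\[ \pi_J(b)\,Y_{J-b}(b) = \sign(t_b-t_a) = \pi_J(a)\,Y_{J-a}(a). \]
Hence, for every $(k+2)$-set $J$, the sign $\pi_J(j)Y_{J-j}(j)$ does not depend on $j \in J$.
Call it $\chi_{PP}(J)$ and extend by alternation. By (\ref{eq:sort}), this is the required map.

For $K=S+a+b+c$ with $a<b<c$, the triple in (U) consists of the signs of $t_c-t_b$, $t_c-t_a$ and $t_b-t_a$. The middle number is the sum of the other two, so (U) holds.
Finally, (\ref{eq:pencil}) gives $\chi_{PP}(S,a,b)=\pi_S(a)\pi_S(b)\sign(t_b-t_a)$.
Up to a common factor, the three signs in Definition~\ref{def:om} are therefore those of
\[ (t_b-t_a)(t_d-t_c), \qquad -(t_c-t_a)(t_d-t_b), \qquad (t_d-t_a)(t_c-t_b), \]
and these nonzero numbers sum to zero.
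\end{proof}

\subsection*{Step 2: Every degree-$k$ oriented matroid comes from a pseudoconfiguration}
Throughout this step, $\chi$ is a $(k+2)$-signotope on $[n]$, the letters $A$ and $B$ denote $(k+1)$-sets, and $X_A(j)=\chi(A,j)$. Thus $X_A(j)=0$ exactly when $j \in A$.

\begin{lem}(Alternation)\\
\label{lem:alt}
Let $J$ be a $(k+2)$-set and let $\varepsilon=\pm1$. If $X_A(j)=\varepsilon\,\pi_J(j)$ for all $j \in J \setminus A$, then $\chi(J)=\varepsilon$.
\end{lem}
\begin{proof}
We use induction on the size of $D := J \setminus A$. If $|D|=1$, then $A \subset J$ and the claim is (\ref{eq:sort}).
If $|D| \geq 2$, choose $a \in A \setminus J$ and put $K := J+a$.
For $b \in D$ we have $(K-b) \setminus A = D-b$, and $\pi_{K-b}$ differs from $\pi_J$ at $j \in D-b$ exactly when $j$ lies between $a$ and $b$.
So the induction hypothesis gives
\[
\chi(K-b)=
\begin{cases}
\varepsilon & \text{if no element of $D-b$ lies between $a$ and $b$,}\\
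-\varepsilon & \text{if all elements of $D-b$ lie between $a$ and $b$.}
\end{cases}
\]
Suppose that $\chi(J)=\chi(K-a)=-\varepsilon$.
If $D$ has elements on both sides of $a$, let $b$ and $c$ be the nearest ones, with $b<a<c$. Deleting $b$, $a$ or $c$ from $K$ gives the signs $\varepsilon,-\varepsilon,\varepsilon$, respectively.
Otherwise, let $b$ be the element of $D$ nearest to $a$, and $c$ the farthest. Then $b$ lies between $a$ and $c$, and deleting $a$, $b$ or $c$ gives $-\varepsilon,\varepsilon,-\varepsilon$.
Both cases contradict (U).
\end{proof}

We now draw the curves, one vertical strip at a time. The $j$th strip has the point $p_j$ at its center.
In this strip, the curves that must pass below $p_j$ descend steeply and in parallel, those that must pass above it rise in the same way, and the others run straight through $p_j$.

\begin{defn}(Sweep)\\
Put $p_j := (j-\frac12,0)$ for $j \in [n]$. Given pairwise distinct \emph{starting heights} $f_A(0) \in (-1,1)$, one for each $(k+1)$-set $A$, define for $j=1,\dots,n$
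\begin{equation}
f_A(j) :=
\begin{cases}
-f_A(j-1) & \text{if $X_A(j)=0$,}\\
f_A(j-1)-2\cdot 3^{j-1}X_A(j) & \text{if $X_A(j) \neq 0$.}
\end{cases}
\label{eq:sweep}
\end{equation}
Extend $f_A$ linearly to each interval $[j-1,j]$, and by constants to $(-\infty,0]$ and $[n,\infty)$. Let $l_A$ be the graph of $f_A$.
\end{defn}

By induction, $|f_A(j)|<3^j$. The value $f_A(j-\frac12)$ is $0$ in the first case of (\ref{eq:sweep}), and $f_A(j-1)-3^{j-1}X_A(j)$ in the second. In both cases its sign is $-X_A(j)$, that is,
\begin{equation}
\text{$p_j$ lies above, on or below $l_A$ according as $X_A(j)$ is $+1$, $0$ or $-1$.}
\label{eq:sides}
\end{equation}

\begin{lem}(Crossings)\\
\label{lem:cross}
Let $A \neq B$.
\begin{itemize}
\item[(i)] The sign of $f_B(n)-f_A(n)$ is nonzero and independent of the starting heights.
\item[(ii)] The curves $l_A$ and $l_B$ have at most $k+1$ common points, and cross at each of them.
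\end{itemize}
\end{lem}
\begin{proof}
Put $d_j := \sign(f_B(j)-f_A(j))$. For $j \in [n]$ we have
\begin{equation}
d_j=
\begin{cases}
\sign(X_A(j)-X_B(j)) & \text{if $X_A(j) \neq X_B(j)$,}\\
-d_{j-1} & \text{if $X_A(j)=X_B(j)=0$,}\\
d_{j-1} & \text{if $X_A(j)=X_B(j) \neq 0$.}
\end{cases}
\label{eq:order}
\end{equation}
The last two cases are immediate from (\ref{eq:sweep}).
The first holds because $f_B(j)-f_A(j)$ differs from $2\cdot3^{j-1}(X_A(j)-X_B(j))$ by at most $|f_A(j-1)|+|f_B(j-1)|<2\cdot 3^{j-1}$.
Since $d_0 \neq 0$, no $d_j$ is zero.

(i) The first case of (\ref{eq:order}) occurs at any $j \in A \setminus B$. From there on, the signs $d_j,\dots,d_n$ are determined by $X_A$ and $X_B$ alone.

(ii) By linearity, the curves cross once over the interval $(j-1,j)$ whenever $d_j \neq d_{j-1}$, and they have no other common points.
For such a $j$ we are in one of the first two cases of (\ref{eq:order}), so
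\[ X_A(j) \in \{0,d_j\} \quad\text{and}\quad X_B(j) \in \{0,-d_j\}. \]
Suppose that there are at least $k+2$ such indices, and let $J$ consist of the first $k+2$.
The signs $d_j$ alternate along $J$, so there is an $\varepsilon=\pm1$ with $d_j=\varepsilon\,\pi_J(j)$ for all $j \in J$.
Lemma~\ref{lem:alt} now gives $\chi(J)=\varepsilon$ when applied to $A$, and $\chi(J)=-\varepsilon$ when applied to $B$, a contradiction.
\end{proof}

\begin{thm}(Topological representation theorem \cite[Theorem 4.8]{M17})\\
\label{thm:main}
Every degree-$k$ uniform oriented matroid ${\cal M}=([n],\{\chi,-\chi\})$ equals ${\cal M}_{PP}$ for some $k$-intersecting pseudoconfiguration of points $PP$ in general position.
\end{thm}
\begin{proof}
Run the sweep from any starting heights, and call the resulting functions $g_A$. Then run it again from the heights
\[ f_A(0) := (-1)^k\,3^{-n}g_A(n), \]
which lie in $(-1,1)$ and are distinct by Lemma~\ref{lem:cross}(i).
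For $A \neq B$, the same statement gives
\[ \sign(f_B(n)-f_A(n)) = \sign(g_B(n)-g_A(n)) = (-1)^k \sign(f_B(0)-f_A(0)). \]
So in the second sweep the number of crossings of $l_A$ and $l_B$ is congruent to $k$ modulo $2$.
By Lemma~\ref{lem:cross}(ii) it is at most $k+1$, and hence at most $k$.
Thus the points $p_j$ and the curves $l_A$ of the second sweep form a pair $PP$ that satisfies (PP3).
By (\ref{eq:sides}), the curve $l_A$ contains $p_j$ exactly when $j \in A$, which gives (PP1), (PP2) and general position. Also by (\ref{eq:sides}), we have $\chi_{PP}=\chi$.
\end{proof}

\section{Concluding remarks}
The proof gives slightly more than was stated.
The curves are polygonal, each with at most $n+1$ vertices, and the number of crossings of any two has the parity of $k$. For $k=1$, every two curves therefore cross exactly once.
Moreover, Step 2 assumes only that $\chi$ is a signotope. Together with Proposition~\ref{prop:converse}, it reproves the known fact that every signotope is a chirotope.

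Miyata remarks, without giving details, that his theorem extends beyond the uniform case. Our construction does so too. Let $\chi$ be an alternating map on $[n]^{k+2}$, and replace (U) by the following condition.
\begin{itemize}
\item[(U$_0$)] For every $(k+3)$-set $K$ and all $a<b<c$ in $K$, the signs $\chi(K-a)$, $-\chi(K-b)$, $\chi(K-c)$ are all zero or include both $+1$ and $-1$.
\end{itemize}
This condition is necessary for a representation, by the computation in Step 1, where now $t_a=t_b$ exactly when $f_{S+a}=f_{S+b}$.

For sufficiency, Lemma~\ref{lem:alt} takes the following form: if $X_A(j) \in \{0,\varepsilon\,\pi_J(j)\}$ for all $j \in J$, then $\chi(J)=0$ when $X_A$ vanishes on $J$, and $\chi(J)=\varepsilon$ otherwise.
Indeed, choose $a,b,c$ as before. By induction, each of $\chi(K-b)$ and $\chi(K-c)$ is zero or has its former value, and both are zero exactly when $X_A$ vanishes on $J$. Then (U$_0$) forces the stated value of $\chi(K-a)$.
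Taking $J=B+j$ and using (\ref{eq:sort}), we see that $X_A=X_B$ whenever $X_A$ vanishes on $B$.
Hence (PP1) and (PP2) hold if we run the sweep with one curve for each distinct vector $X_A$.
Lemma~\ref{lem:cross}(i) holds because distinct vectors differ at some $j$.
In the proof of Lemma~\ref{lem:cross}(ii) we now obtain $\chi(J)=0$, so both vectors vanish on $J$ and are equal, again a contradiction. The parity argument is unchanged.

\end{document}
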